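# Perverse coherent systems on Calabi–Yau 4-folds: general contractions, tautological insertions, and the Cao–Toda wall-crossing conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cao and Toda computed the primary invariants of perverse coherent systems, in all chambers, for a Calabi–Yau 4-fold containing a contractible smooth family of $(-1,-1,0)$-curves. We extend their theorem to every birational contraction with fibres of dimension at most one. In their setting we also refine it to a product formula with a tautological insertion. The same method proves their wall-crossing conjecture for $\mathcal O_{\mathbb P^1}(-1,-1,0)$, a K-theoretic refinement of it, and the Cao–Kool–Monavari formula for stable pairs on this space.

## 1. Results

### Setting

Let $X$ be a smooth projective 4-fold with a nowhere vanishing 4-form $\Omega$. Let $f:X\to Y$ be a birational morphism to a normal projective variety, with fibres of dimension $\le1$. Then $Rf_*\mathcal O_X=\mathcal O_Y$ by Grauert–Riemenschneider.

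Let $\mathcal A\subset{}^{-1}\mathrm{Per}(X/Y)$ be the category of perverse coherent sheaves supported on finitely many fibres. An object $F$ has class $v=(\beta,n)=(\mathrm{ch}_3F,\chi(F))\in N_1(X/Y)\oplus\mathbb Z$. Put $x^v=t^\beta q^n$.

A *pair* is $(F,s)$ with $F\in\mathcal A$ and $s\in V(F):=\mathrm{Hom}(\mathcal O_X,F)$. A *quotient of the pair* is a quotient of $F$ that kills $s$. Let $\Theta$ be a real linear form on classes. The pair is *$\Theta$-stable* if $\Theta(G)<0<\Theta(Q)$ for all nonzero subobjects $G\subset F$ and all nonzero quotients $Q$ of the pair. Weak inequalities define semistability.

Let $\mathcal S_\Theta$ be the category of $G\in\mathcal A$ with $\Theta(G)=0$ and $\Theta\le0$ on all subobjects. We say $\Theta$ is *off the walls* if $\mathcal S_\Theta=0$. The moduli space $P^\Theta_v$ of stable pairs is then projective, with a virtual class of complex dimension $n$. We always use the explicit orientation of §3.

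Let $\mathbb F$ be the universal object, $\gamma\in H^4(X,\mathbb Q)$ and $L\in\mathrm{Pic}\,Y$. Put $\tau=\pi_*(\gamma\,\mathrm{ch}_3\mathbb F)$ and $V_L=R\pi_*(\mathbb F\otimes f^*L)$, a bundle of rank $n$. Define
$$P^\Theta_{n,\beta}(\gamma)=\int_{[P_v^\Theta]^{\rm vir}}\tau^n,\qquad Z^\Theta=\sum_vx^v\int_{[P^\Theta_v]^{\rm vir}}\exp(\tau)\,e(V_Le^m),$$
where $e(V_Le^m)=\sum_i m^{n-i}c_i(V_L)$.

Let $M_\beta$ be the moduli space of one-dimensional stable sheaves of class $(\beta,1)$. Then $n_\beta(\gamma)=\int_{[M_\beta]^{\rm vir}}\tau$ is the sheaf-theoretic Gopakumar–Vafa invariant of [CMT]. Write $M(q)=\prod_{k\ge1}(1-q^k)^{-k}$.

### Previous results

Cao and Toda [CT] treat the *nodal case*. There $f$ contracts an irreducible surface $E$ to a curve $C$, along which $Y$ is formally $\{xy=zw\}\times\mathbb A^1$. Then $E\to C$ is a ruled surface, with fibre class $\ell$. Their main theorem computes $P^\Theta_{n,\beta}(\gamma)$ in this case.

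They also conjecture a wall-crossing formula for $\mathcal O_{\mathbb P^1}(-1,-1,0)$. It was known for $I_0=\mathcal O_X$ on one family of walls [CT2], and in some low degrees [CT]; the notation is explained below.

Since then, Park [Pa] computed tautological invariants of Hilbert schemes of points. Karpov and Thimm [KT] proved the primary PT/GV correspondence for all projective Calabi–Yau 4-folds, which concerns the stable pair chamber. Bojko [Bo] and Bojko–Kuhn–Liu–Thimm [BKLT] proved general Lie-algebraic wall-crossing formulas, and [BKLT] announces applications to curve counting as further work. To my knowledge, the three theorems below are new.

### New results

**Theorem 1.** *Let $f$ be any contraction as above, and let $\Theta$ be off the walls.*

*(a) The primary invariants are given by*
$$\sum_{n,\beta}\frac{P^\Theta_{n,\beta}(\gamma)}{n!}q^nt^\beta=\exp\Bigg(q\sum_{\substack{\beta>0\\ \Theta(\beta,1)<0}}n_\beta(\gamma)t^\beta-q\sum_{\substack{\beta>0\\ \Theta(-\beta,1)<0}}n_\beta(\gamma)t^{-\beta}\Bigg).$$

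*(b) There are $a(u)\in\mathbb Q+\mathbb Qm$, independent of $\Theta$, such that $\log Z^\Theta=\sum_{\Theta(u)<0}a(u)x^u$. They satisfy $a(\beta,0)=0$ and*
$$\exp\sum_{n\ge1}a(0,n)q^n=M(-q)^{\int_Xc_1(f^*L)c_3(X)}.$$

The contraction may be divisorial, and its fibres may be reducible or nonreduced. In the nodal case the only nonzero $n_\beta$ is $n_\ell(\gamma)=\gamma\cdot E$, and (a) is the main theorem of [CT].

For general $f$, I do not obtain a closed form for $a(\beta,n)$ with $\beta\neq0$ and $n\ge2$. In the nodal case every term is explicit. Put $\varepsilon=1$ if $\Theta(0,1)<0$, and $\varepsilon=0$ otherwise.

**Theorem 2.** *In the nodal case, with $\xi_{k,\pm}=(-q)^kt^{\pm\ell}$ and $\Theta$ off the walls,*
$$Z^\Theta=M(-q)^{\varepsilon\int_Xc_1(f^*L)c_3(X)}\prod_{\substack{k\ge1,\ \pm\\ \Theta(\pm\ell,k)<0}}(1-\xi_{k,\pm})^{k\deg L|_C}\exp\left(\mp\frac{km(\gamma\cdot E)\,\xi_{k,\pm}}{1-\xi_{k,\pm}}\right).$$

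The theorem of [CT] is the limit $m\to\infty$ with $qm$ fixed, in which only $k=1$ survives.

Now let $X=\mathcal O_{\mathbb P^1}(-1,-1,0)$, with its three-dimensional Calabi–Yau torus $T$. The trivial summand has weight $-\lambda_3$. Let $[w]$ denote either $w$ (cohomology) or $e^{w/2}-e^{-w/2}$ (K-theory), extended multiplicatively to virtual characters.

Off the walls, the $T$-fixed pairs $I=(\mathcal O_X\to F)$ are isolated and reduced [CT, Prop. 3.1]. Their contributions are
$$\mathsf w(I)=\pm\big[\chi(I,I)_0^{1/2}+V(F)^\vee e^m\big].$$

Suppose $\Theta$ lies on a wall and $\Theta(0,1)\ne0$. By [CT], $\mathcal S_\Theta$ has a unique $T$-fixed simple object $S$, of class $(\pm\ell,k)$ with $k\ge0$. Choose $\Theta_\pm$ in the adjacent chambers, with $\Theta_+(S)<0<\Theta_-(S)$. For a $T$-fixed $\Theta$-stable pair $I_0$, put
$$\mathcal Z_\pm^{I_0}=\sum_{r\ge0}\xi^r\sum_I\mathsf w(I),$$
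where $I$ runs over the fixed $\Theta_\pm$-stable pairs whose $\Theta$-stable factors are $I_0$ and $r$ copies of $S$.

**Theorem 3.** *With the signs induced by the orientation of §3, the following hold.*

*(a) For every such wall and every $I_0$, in cohomology and in K-theory,*
$$\mathcal Z^{I_0}_+=\mathcal Z_-^{I_0}\exp\left(-\sum_{r\ge1}\frac{[rkm]}{[r\lambda_3]}\frac{\xi^r}r\right).$$

*(b) The series $\sum_I\mathsf w(I)q^{\chi(F)}t^{\deg F}$ over Pandharipande–Thomas pairs is*
$$\exp\left(-\sum_{k,r\ge1}\frac{[rkm]}{[r\lambda_3]}\frac{(q^kt)^r}{r}\right).$$

*(c) In cohomology, the series in any chamber is*
$$M(q)^{-\varepsilon m\int_Xc_3^T(X)}\prod_{\Theta(\pm\ell,k)<0}(1-q^kt^{\pm1})^{km/\lambda_3}.$$

In cohomology the factor in (a) is $(1-\xi)^{km/\lambda_3}$. This is the wall-crossing conjecture of [CT], with $\xi=t^{\pm1}$. Part (b) is the formula conjectured in [CKM]. In (c), the MacMahon exponent corrects the value $2m/\lambda_3$ in the conjectural noncommutative formula of [CT].

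**Methods.** We prove one exponential wall-crossing formula directly, without using the formula of [BKLT]. The master space with flags is Mochizuki's [Mo], as used in [NY, Oh]. The use of Jouanolou's trick for virtual classes comes from [KLT, BKLT]. That only $\chi=1$ should contribute to primary wall-crossing was predicted in [CT1].

## 2. Virtual classes

In §§2–4 we also allow $X=\mathcal O_{\mathbb P^1}(-1,-1,0)$ over its affinization, and $X=Y=\mathbb C^4$. In these cases everything is $T$-equivariant, integrals are defined by localization, $\gamma=0$ and $L=\mathcal O$. Coefficients are rational.

An *orientation* of a nondegenerate quadratic space of even dimension is a function $o$ from maximal isotropic subspaces to $\{\pm1\}$ such that $o(\Lambda)o(\Lambda')=(-1)^{\dim\Lambda/(\Lambda\cap\Lambda')}$. We use the following results of Oh and Thomas [OT]; see also [KP, Pa].

* An isotropic cone $\mathfrak c$ in an oriented orthogonal bundle $\mathcal E$ on $U$ has a class $\sqrt{0^!_{\mathcal E}}[\mathfrak c]\in A_*U$, compatible with flat pullback and products. For a maximal isotropic subbundle, $\sqrt{0^!_{\mathcal E}}[\Lambda]=o(\Lambda)[U]$ and $\sqrt e(\mathcal E)=o(\Lambda)e(\Lambda)$.
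* This defines the virtual class of a self-dual obstruction theory $[\mathcal T\to\mathcal E\to\mathcal T^\vee]$ whose cone is isotropic. Isotropy holds for $(-2)$-shifted symplectic schemes, and in the projective case the class maps to that of Borisov and Joyce.
* Torus localization holds, with normal factor $\sqrt e(\mathcal E^{\rm mov})/e(\mathcal T^{\rm mov})$.

### 2.1 Degenerate forms

Let $(K,\partial)$ be a bounded complex of vector bundles on an affine scheme, and put $K^*=K^\vee[-2]$. Let $\theta:K\to K^*$ be a symmetric chain map, with signs such that it is a symmetric form on $K^1$. Its homotopy fibre $\Phi$ has terms $\Phi^i=K^i\oplus(K^{3-i})^\vee$. Call $\theta$ *admissible* if $H^1(\Phi|_x)=0$ at every closed point $x$.

The map $\Phi^1\to\Phi^2=(\Phi^1)^\vee$ is the bilinear form associated with
$$(a,\alpha)\longmapsto\theta(a,a)+2\alpha(\partial a).$$
If $\theta$ is admissible, its radical is the subbundle $\partial\Phi^0$. So $\mathcal E=\Phi^1/\partial\Phi^0$ is an orthogonal bundle.

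The image $\mathcal I_x\subset\mathcal E_x$ of $\partial K^0_x\oplus(K_x^2)^\vee$ is isotropic, and $\mathcal I_x^\perp/\mathcal I_x=H^1(K|_x)$. An orientation of $H^1(K|_x)$ therefore orients $\mathcal E_x$: give the preimage of $\Lambda$ the sign $o(\Lambda)$.

The formula for the quadratic form shows the following.

1. A homotopy of $\theta$ changes $\Phi^1$ by a shear $(a,\alpha)\mapsto(a,\alpha+ha)$.
2. Adding a contractible complex $[H=H]$ in degrees $1,2$ adds $(H\oplus H^\vee,H^\vee)$ to $(\mathcal E,\mathcal I)$. In other degrees it changes nothing.
3. Let $K\to K'$ preserve admissible forms. If its fibre is a bundle in degree $0$, or its cone is a bundle in degree $2$, then $K$ and $K'$ have representatives with the same $(\mathcal E,\mathcal I)$. Indeed, in the first case $\Phi^1$ is unchanged, and in the second only its radical grows.
4. If $\theta$ is a termwise isomorphism, then $\mathcal E=K^1$ and $\mathcal I_x=\partial K^0_x$.

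Now let $N$ be a quasi-projective scheme with an obstruction theory whose dual $\mathbb T_N$ is perfect in degrees $[0,3]$ and carries an admissible form. Choose an affine bundle $\rho:U\to N$ with $U$ affine. Represent $\rho^*\mathbb T_N$ by a complex $K$ in degrees $[0,3]$.

The intrinsic normal cone gives a $K^0$-invariant cone $\mathfrak c_K\subset\ker\partial\subset K^1$. Put
$$\mathfrak c=\big(\mathfrak c_K\times(K^2)^\vee\big)/\partial\Phi^0\subset\mathcal E.$$
If $\mathfrak c$ is isotropic and $\mathcal E$ is oriented, define $[N]^{\rm vir}$ by $\rho^*[N]^{\rm vir}=\sqrt{0^!_{\mathcal E}}[\mathfrak c]$.

Operations 1–3 preserve $\mathfrak c$, apart from the extra factor $H^\vee$ in 2. Any two choices of $K$ become isomorphic after adding contractible complexes, and any two choices of $U$ are dominated by their fibre product. So the class is well defined and compatible with products. By 3 it commutes with smooth pullback. By 4 it is the Oh–Thomas class when $\theta$ is a quasi-isomorphism.

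### 2.2 Schemes smooth over the moduli stack

Let $\mathfrak M$ be the derived stack of objects of $\mathcal A$. It is $(-2)$-shifted symplectic [PTVV, BD], with tangent complex $\mathbb T=R\mathrm{End}(\mathbb F)[1]$ and the Serre pairing.

An *orientation of $\mathfrak M$* is an orientation of every $\mathrm{Ext}^2(F,F)$ that induces a continuous orientation of $\mathcal E$ in every affine family. Fix one.

Let $g:N\to\mathfrak M$ be smooth, where $N$ is a derived scheme with quasi-projective truncation. Pull the form back to $\mathbb T_N$. Then $\Phi$ is an extension of the bundles $T_g$ in degree $0$ and $T_g^\vee$ in degree $3$, so the form is admissible.

Isotropy can be checked smooth-locally. By [BBBJ, Thm. 2.10], $\mathfrak M$ has smooth charts that map, compatibly with forms, to $(-2)$-shifted symplectic schemes, and are obtained from them by adding generators in degree $-3$. So isotropy follows from 3.

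Thus $[N]^{\rm vir}$ is defined. Its dimension is $\mathrm{rk}\,T_g$, because $\chi(F,F)=0$.

**Lemma 4.** *For $X$ projective, $[P_v^\Theta]^{\rm vir}$ is the class defined by $R\mathrm{End}(I)_0$, as in [CT].*

*Proof.* We have $\mathbb T_P=R\mathrm{Hom}(I,F)$ and the standard triangle
$$\mathbb T_P\to R\mathrm{End}(I)_0[1]\to R\mathrm{Hom}(F,\mathcal O_X)[2]=V^\vee[-2].$$
The obstruction theories are compatible, since the first map comes from the derivative of $(F,s)\mapsto I$. By 3, it suffices to compare the forms over an affine base.

The maps from $\mathbb T_P$ to $R\mathrm{End}(I)[1]$ and to $R\mathrm{End}(F)[1]$ are the two compositions with $F[-1]\to I$. By cyclicity of the trace, the two forms agree up to sign. This sign affects neither the cone nor the isotropic subspaces.

Passing to the trace-free part subtracts $\mathrm{tr}\cdot\mathrm{tr}$. Classes in $H^{>0}(\mathcal O_X)$ vanish over affine open subsets of $Y$, so they act by zero on $\mathbb F$. Dually, the trace of $R\mathrm{End}(\mathbb F)$ factors through the isotropic summand $H^4(\mathcal O_X)[-4]$. So the correction is zero. ∎

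### 2.3 Localization with signs

Put $\delta(F,G)=\sum_{i\le1}\dim\mathrm{Ext}^i(F,G)$. Call the orientation *multiplicative* if
$$o\big(\Lambda\oplus\Lambda'\oplus\mathrm{Ext}^2(F,G)\big)=(-1)^{\delta(G,F)}o(\Lambda)o(\Lambda')\tag{1}$$
in $\mathrm{Ext}^2(F\oplus G,F\oplus G)$, for all maximal isotropic $\Lambda\subset\mathrm{Ext}^2(F,F)$ and $\Lambda'\subset\mathrm{Ext}^2(G,G)$.

**Lemma 5.** *Assume (1). Let $\mathbb C^*$ act linearly on $N$ over $\mathfrak M$, with equivariant parameter $z$. Suppose the fixed locus is a disjoint union of products $N'\times N''$ of schemes smooth over $\mathfrak M$, on which $\mathbb F=\mathbb F'\oplus\mathbb Ge^z$. Then*
$$[N]^{\rm vir}=\sum\iota_*\left(\frac{e(R\mathrm{Hom}(\mathbb F',\mathbb G)e^z)}{e(T_g^{\rm mov})}\cap[N']^{\rm vir}\times[N'']^{\rm vir}\right).$$
*We allow $\mathbb G=0$ with $N''$ a point.*

*Proof.* Choose $U$ and $K$ equivariantly. Lift $\partial\Phi^0$ to a subbundle of $K^0\oplus(K^2)^\vee$, and let $\mathcal T$ be the quotient. Then $[\mathcal T\to\mathcal E]\simeq[K^0\to K^1]$, and the image of $\mathcal T$ is orthogonal to $\ker\partial\times(K^2)^\vee$.

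As $U$ is affine, $\mathbb L_U=\rho^*\mathbb L_N\oplus\Omega_\rho$. Hence $[\mathcal T\oplus T_\rho\to\mathcal E\to(\mathcal T\oplus T_\rho)^\vee]$ is a self-dual obstruction theory on $U$, with cone $\mathfrak c$. Apply Oh–Thomas localization to it. The factor $e(T_\rho^{\rm mov})$ disappears on descending to $N$, and we are left with $\sqrt e(\mathcal E^{\rm mov})/e(\mathcal T^{\rm mov})$.

In K-theory $\partial\Phi^0=K^0+(K^3)^\vee-T_g$. Therefore
$$\mathcal E-\mathcal T-\mathcal T^\vee=R\mathrm{End}(\mathbb F)-T_g-T_g^\vee.\tag{2}$$

Let superscripts $\pm$ denote positive and negative weights, and give the fixed part the product orientation. By (1), the preimage of $\mathrm{Ext}^2(F',G)$ in $\mathcal E_x^{\rm mov}$ has sign $(-1)^{\delta(G,F')}$. This preimage is $(\mathcal I_x^\perp)^+\oplus\mathcal I_x^-$. So $o(\mathcal E^+)=(-1)^{\delta(G,F')+\dim\mathcal I_x^-}$.

The map $\mathcal T_x\to\mathcal E_x$ has image $\mathcal I_x$ and kernel $T_xN$. There is also an exact sequence
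$$0\to\mathrm{Hom}(F,F)\to T_g|_x\to T_xN\to\mathrm{Ext}^1(F,F)\to0.$$
Taking negative weights gives $o(\mathcal E^+)=(-1)^{\mathrm{rk}\,\mathcal T^--\mathrm{rk}\,T_g^-}$. The normal factor is therefore
$$(-1)^{\mathrm{rk}\,T_g^-}e\big(\mathcal E^+-\mathcal T^+-(\mathcal T^-)^\vee\big).$$
Now substitute the positive part of (2). ∎

The same obstruction theory gives $T$-localization. By (2), a reduced isolated fixed pair $I$ contributes $\pm e(\chi(I,I)_0^{1/2})$.

## 3. A multiplicative orientation

Canonical orientations have been constructed by bordism methods in [Ka]. We need explicit signs, so we give a direct construction, modelled on the usual orientation for the canonical bundle of a 3-fold. I have not compared it with that of [Ka].

**Proposition 6.** *The stack $\mathfrak M$ has a multiplicative orientation with the following properties.*

*(a) It is preserved by $\mathbb D=R\mathcal Hom(-,\mathcal O_X)[4]$ whenever $F$ and $\mathbb DF$ both lie in $\mathcal A$.*

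*(b) If $F\in\mathcal A$ is a shift of a line bundle on a $(-1,-1,0)$-curve, then $\mathrm{Ext}^2(F,F)=0$ and $o(0)=(-1)^{\chi(F)+1}$.*

*(c) For $F=\mathcal O_x$ and $0\ne\nu\in T_xX$, we have $o(\nu\wedge T_xX)=-1$.*

*Proof.* Embed $X$ in a projective space. Let $\Pi$ be the irreducible space of linear projections $p:X\dashrightarrow B=\mathbb P^3$. Call $p$ *good* for $F$ if it is defined, submersive and injective on $\Sigma=f^{-1}f(\mathrm{supp}\,F)$.

Being undefined or non-submersive at a given point has codimension at least $2$ in $\Pi$. Identifying two given points has codimension $3$. Since $\dim\Sigma\le1$, a general $p$ is good. Put
$$\Lambda_p(F,G)=\ker\big(\mathrm{Ext}^2_X(F,G)\to\mathrm{Ext}^2_B(p_*F,p_*G)\big).$$
We show that $\Lambda_p(F,F)$ is maximal isotropic, and that the rule
$$o(\Lambda_p(F,F))=(-1)^{\chi(F)+\delta(p_*F,p_*F)}\tag{3}$$
gives the required orientation.

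*Step 1: a self-dual triangle.* Fix $F$ and a good $p_0$. Work relative to $\Pi$, over an affine neighbourhood of $f(\Sigma)\times\{p_0\}$ in $Y\times\Pi$ above which $p$ is smooth. Let $\mathcal R=X\times_BX$ over this neighbourhood. The diagonal $\Delta\subset\mathcal R$ is a divisor with conormal bundle $\mathcal O(4)$.

The groups $H^1(\Delta,\mathcal O(4k))$ vanish for $k\ge0$. Indeed, these bundles are globally generated, $R^1f_*\mathcal O=0$, and the fibres have dimension $\le1$. So $\Omega$ extends to a section of $\omega_{\mathcal R}(\Delta)$ on every infinitesimal neighbourhood of $\Delta$.

The fibres of $\mathcal R$ over $f(\Sigma)^2\times\{p_0\}$ lie set-theoretically in $\Delta$. By the theorem on formal functions, over a neighbourhood of these points there is a section $h$ of $\omega_{\mathcal R}(\Delta)$ with residue $\Omega$. Average $h$ under the swap $\sigma$, and shrink the neighbourhood so that $h$ vanishes nowhere. The residue sequence becomes a triangle
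$$\mathcal O_{\mathcal R}\xrightarrow{\ i\ }\mathcal O_\Delta\xrightarrow{\ i^*\ }\omega_{\mathcal R}[1]\xrightarrow{\pm h^{-1}}\mathcal O_{\mathcal R}[1].\tag{4}$$
Here $i^*$ is the dual of $i$ for the duality $\mathcal K\mapsto\sigma^*\mathcal K^\vee[4]$ on $X\times X$.

The dual triangle has the same first two maps. Since $h$ is $\sigma$-invariant, it has the same third map up to sign. If the sign were $-1$, an isomorphism between the two triangles would force $i^*=-i^*$, which is false. So (4) is self-dual, and it exhibits $\mathcal O_\Delta$ as a metabolic form in the sense of [Ba].

For an affine family $\mathbb F$ near $F$, apply the functor $\mathcal K\mapsto R\pi_*((\mathbb F^\vee\boxtimes\mathbb F)\otimes\mathcal K)[1]$. It preserves duality, by Serre duality. We get a self-dual triangle
$$D\to\mathbb T\to D^*\to D[1].$$
By base change and duality for $p$, we have $D^*=R\mathrm{End}_B(p_*\mathbb F)[1]$, and the second map is $p_*$.

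*Step 2: continuity.* Represent $D^*\to D[1]$ by a self-dual chain map. Then $\mathbb T$ is represented by a complex with terms $D^i\oplus(D^*)^i$, which carries the hyperbolic form $\theta_0$.

For $\theta_0$ we have $\mathcal E=D^1\oplus(D^1)^\vee$, and $\Lambda_p(F,F)$ is the reduction of $D^1_x$ along $\mathcal I_x$. So it is maximal isotropic. Its preimage in $\mathcal E_x$ meets $D^1_x$ in codimension
$$\mathrm{rk}\big((D^*)^0_x\to(D^*)^1_x\big)\equiv\text{const}+\sum_{i\le0}h^i(D^*|_x)\pmod 2.$$
The sum on the right is $\delta(p_*F,p_*F)$. Thus (3) gives $D^1$ a locally constant sign, so it is continuous for $\theta_0$.

Both $\theta_0$ and the Serre form $\theta$ give maps from the triangle to its dual that are the identity on $D$ and $D^*$. Hence so does $(1-c)\theta_0+c\theta$ for every $c\in\mathbb C$. All these forms are therefore nondegenerate, and $\Lambda_p(F,F)$ is isotropic for each of them. The orientation double cover is constant along the $c$-line, so (3) is also continuous for $\theta$.

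This is continuity in the object and in $p$ together, on a Zariski neighbourhood. Since $\Pi$ is irreducible, the orientation on this neighbourhood agrees with the one given by a general $p$. So (3) defines an orientation of $\mathfrak M$.

*Step 3: the properties.* Choose $p$ good for $F\oplus G$. The long exact sequence of (4) for $(G,F)$ gives
$$\dim\Lambda_p(G,F)\equiv\delta(G,F)+\delta(p_*G,p_*F)+\sum_{i\ge2}\dim\mathrm{Ext}^i_B(p_*F,p_*G)\pmod2.$$
The last sum is congruent to $\delta(p_*F,p_*G)$, because the Euler pairing of two complexes supported on curves in a 3-fold vanishes.

The subspace $\Lambda_p(F\oplus G,F\oplus G)$ meets $\Lambda_p(F,F)\oplus\Lambda_p(G,G)\oplus\mathrm{Ext}^2(F,G)$ in codimension $\dim\Lambda_p(G,F)$. Together with (3), this proves (1).

Part (a) follows from the functorial isomorphism $p_*\mathbb DF\cong(p_*F)^\vee\otimes\omega_B[3]$.

In (b), $\mathrm{Ext}^2(F,F)=H^1(\mathsf n)\oplus H^0(\wedge^2\mathsf n)=0$, where $\mathsf n$ is the normal bundle. A general $p$ embeds the curve in $\mathbb P^3$, with some degree $b$. Then $\delta(p_*F,p_*F)=1+4b$ is odd.

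In (c), $\Lambda_p=\ker(\wedge^2T_xX\to\wedge^2T_{p(x)}B)$ and $\delta(p_*F,p_*F)=4$. ∎

## 4. Exponential wall-crossing

By [VdB], there is a vector bundle $\mathcal P$ on $X$ that identifies $\mathcal A$ with the finite length modules over the coherent algebra $f_*\mathcal End(\mathcal P)$. The functor $W(F)=\mathrm{Hom}(\mathcal P,F)$ is exact and faithful. Its dimension $d(F)$ is a linear function of the class of $F$.

Objects with $d(F)=d$ form a quotient stack $[\mathrm{Rep}/GL_d]$, where $\mathrm{Rep}$ is affine and of finite type over $\mathrm{Sym}^dY$. In particular, only finitely many classes occur for each $d$.

The invariant functions are generated by traces. These are integral over $\mathrm{Sym}^dY$, because the algebra is coherent. Adding a section $s$ creates no new invariants, since scalars act on it with weight one. Hence all GIT quotients below are projective over $\mathrm{Sym}^dY$.

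Let $\Theta$ be arbitrary. Call a nonzero subobject or quotient of a semistable pair *null* if $\Theta$ vanishes on it. Null objects lie in $\mathcal S_\Theta$. Define:

* $P_v^+$, the space of semistable pairs with no null quotient;
* $P_v^-$, the space of semistable pairs with no null subobject;
* $J(u)$, for $u\neq0$ with $\Theta(u)=0$, the space of $(G,w)$, where $G\in\mathcal S_\Theta$ has class $u$ and $w\in W(G)$ lies in no proper subobject belonging to $\mathcal S_\Theta$.

For bounded $d(v)$ and small $\epsilon>0$, we have $P^\pm_v=P_v^{\Theta\mp\epsilon d}$. The space $J(u)$ is $P_u^+$ with $V$ replaced by $W$. Let $Z^\pm_\Theta$ be the generating series of $P^\pm$.

**Proposition 7.** *We have $Z^+_\Theta=Z^-_\Theta\exp\sum_{\Theta(u)=0}a_\Theta(u)x^u$, where*
$$a_\Theta(u)=\frac1{d(u)}\int_{[J(u)]^{\rm vir}}e(W/\mathcal Ow)\exp(\tau)\,\big(m\chi(u)+c_1(V_L)-c_1(V)\big).\tag{5}$$

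*Proof.* *Step 1: flags.* Let $N_j(v)$ parametrize semistable pairs with a flag $W_1\subset\dots\subset W_j\subset W(F)$, where $\dim W_i=i$, such that:

* $W_j\cap W(G)=0$ for every null subobject $G$;
* $W_j\to W(Q)$ is nonzero for every null quotient $Q$.

Put $d=d(v)$. Then $N_0(v)=P^+_v$, the space $N_d(v)$ is the full flag bundle of $W$ over $P_v^-$, and $N_j(v)=\emptyset$ for $j>d$.

Let $T_{\rm fl}$ be the tangent bundle along the flag variety. Put
$$\Xi=e(T_{\rm fl})\exp(\tau)\,e(V_Le^m),\qquad\mathsf N_j(v)=\int_{[N_j(v)]^{\rm vir}}\Xi.$$

*Step 2: the master space.* Fix $v$ and $1\le j\le d$. Only the signs of $\Theta$ on finitely many classes matter, so we may take $\Theta$ rational.

For a subobject or quotient $G$, let $d_i(G)$ be the dimension of the subspace of $W(G)$ induced by $W_i$. For $\eta\in[\frac12,d+\frac12]$ and small $\epsilon>0$, put
$$\psi_\eta(G)=\Theta(G)+\epsilon\Big((d+1)\sum_{i<j}d_i(G)+\eta\big(d_j(G)-d_{j-1}(G)\big)-d(G)\Big).$$
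Every $d_i$ has a positive coefficient, and $\Theta$ is the weight of a rational combination of determinant lines. So $\psi_\eta$ comes from a relatively ample linearization.

One-parameter subgroups that have a limit correspond to filtrations $F_{\ge i}$ with $s\in V(F_{\ge0})$. Their Hilbert–Mumford weight is
$$\sum_{i\ge1}\psi_\eta(F_{\ge i})-\sum_{i\le0}\psi_\eta(F/F_{\ge i}).$$
Thus GIT semistability means that $\psi_\eta\le0$ on subobjects and $\psi_\eta\ge0$ on quotients of the pair. Explicitly, the pair is $\Theta$-semistable and:

* each null subobject has $d_{j-1}(G)=0$, and either $d_j(G)=0$ or $\eta\le d(G)$;
* each null quotient has either $d_{j-1}(Q)>0$, or $d_j(Q)=1$ and $\eta\ge d(Q)$.

At $\eta=\frac12$ this is the projective bundle $\mathbb P(W/W_{j-1})$ over $N_{j-1}(v)$. At $\eta=d+\frac12$ it is $N_j(v)$.

Put $\mathcal L=W_j/W_{j-1}$. Thaddeus's master space $\mathbb M$ [Th] is the GIT quotient of the $\mathbb P^1$-bundle $\mathbb P(\mathcal Le^{-z}\oplus\mathcal O)$. A point $[y_0:y_1]$ is semistable exactly when the flagged pair is semistable for:

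* $\eta=\frac12$, if $y_0=0$;
* $\eta=d+\frac12$, if $y_1=0$;
* some $\eta$ in the interval, otherwise.

*Step 3: stabilizers and fixed loci.* Let $\phi\ne0$ be an endomorphism of $F$ that kills $s$ and preserves the flag. Its image $G$ is both a null subobject and a null quotient. Hence $W(G)\cap W_{j-1}=0$ and $\phi(W_j)\ne0$. It follows that $\phi$ kills $W_{j-1}$ and acts nontrivially on $\mathcal L$.

So the algebra of such endomorphisms embeds in $\mathrm{End}\,\mathcal L=\mathbb C$. If it is nonzero, it is spanned by an idempotent, and
$$F=F'\oplus G,\qquad s\in V(F'),\qquad W_{j-1}\subset W(F'),\qquad W_j=W_{j-1}\oplus\mathcal L,\quad\mathcal L\subset W(G).$$
Semistability then forces $\eta=d(G)$. This is not an endpoint, so $y_0,y_1\ne0$, and every nontrivial automorphism moves $[y_0:y_1]$.

Thus all stabilizers are trivial. So $\mathbb M$ and the $N_j(v)$ are schemes, smooth over $\mathfrak M$.

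The $\mathbb C^*$-fixed locus of $\mathbb M$ consists of $\{y_0=0\}$, $\{y_1=0\}$, and the split points just described. A direct sum is semistable exactly when both summands are. For $\eta=d(G)$ this says that $F'$ defines a point of $N_{j-1}$ and $(G,y_0/y_1)$ a point of $J$. So the split locus is
$$\bigsqcup_{\Theta(u)=0}N_{j-1}(v-u)\times J(u),\qquad\text{with }\mathbb F=\mathbb F'\oplus\mathbb Ge^z.$$
The weight decomposition of $\mathbb F$ gives this identification in derived families too.

*Step 4: the residue.* Apply Lemma 5 to $\Xi$. On the split locus, the fixed part of $T_{\rm fl}$ is $T'_{\rm fl}\oplus W(\mathbb G)/\mathcal Ow$, where primes refer to $N_{j-1}$. Also $T_g^{\rm mov}=T_{\rm fl}^{\rm mov}+V(\mathbb G)e^z$.

The Chern characters of $\mathbb F'$ and $\mathbb G$, with supports, start in codimension $3$. It suffices to check this over smooth bases, where it is standard. So $\tau$ does not involve $z$. By Riemann–Roch, $\mathrm{ch}\,R\mathrm{Hom}(\mathbb F',\mathbb G)$ starts in codimension $3+3-4=2$, so
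$$\mathrm{rk}\,R\mathrm{Hom}(\mathbb F',\mathbb G)=0,\qquad c_1\big(R\mathrm{Hom}(\mathbb F',\mathbb G)\big)=0.\tag{6}$$

The integrand on the split locus is $\Xi'\cdot e(W(\mathbb G)/\mathcal Ow)\exp(\tau_{\mathbb G})$ times
$$\frac{e(V_L(\mathbb G)e^{m+z})}{e(V(\mathbb G)e^z)}\,e\big(R\mathrm{Hom}(\mathbb F',\mathbb G)e^z\big)=1+\frac{m\chi(u)+c_1(V_L)-c_1(V)}z+O(z^{-2}).$$
The two ends have normal Euler classes $c_1(\mathcal L)-z$ and $z-c_1(\mathcal L)$.

Let $\mathsf B_v$ be the GIT moduli space of $\Theta$-semistable pairs. The map $\mathbb M\to\mathsf B_v$ is proper and $\mathbb C^*$-invariant. So the pushforward of $\Xi\cap[\mathbb M]^{\rm vir}$ is polynomial in $z$, and its $z^{-1}$ coefficient vanishes. This is an identity of classes on $\mathsf B_v$. Integrating it gives
$$\mathsf N_j(v)=(d-j+1)\mathsf N_{j-1}(v)-\sum_ud(u)\,a_\Theta(u)\,\mathsf N_{j-1}(v-u).\tag{7}$$
The factor $d-j+1$ is the Euler number of the fibre of $\mathbb P(W/W_{j-1})$. For $j>d$, both sides of (7) are zero.

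*Step 5: solving the recursion.* Put $A=\sum a_\Theta(u)x^u$ and $\mathsf N_j=\sum\mathsf N_j(v)x^v$. Let $\mathsf D$ be the derivation $x^v\mapsto d(v)x^v$. Then (7) reads
$$e^{-A}\mathsf N_j=(\mathsf D-j+1)\big(e^{-A}\mathsf N_{j-1}\big).$$
Hence
$$e^{-A}\mathsf N_j=\mathsf D(\mathsf D-1)\cdots(\mathsf D-j+1)\big(e^{-A}Z^+_\Theta\big).$$
Take the coefficient of $x^v$ with $d(v)=j$. The series $\mathsf N_j$ has no terms with $d<j$, so the left side gives $\mathsf N_j(v)$. This is $j!$ times the coefficient in $Z^-_\Theta$. The right side gives $j!$ times the coefficient in $e^{-A}Z^+_\Theta$. ∎

**Corollary 8.** *The quantity $a(u)=a_\Theta(u)$ is independent of $\Theta\in u^\perp$. For every $\Theta$,*
$$\log Z^-_\Theta=\sum_{\Theta(u)<0}a(u)x^u,\qquad\log Z^+_\Theta=\sum_{\Theta(u)\le0}a(u)x^u.$$

*Proof.* Truncate at $d\le d_0$. The finitely many remaining classes define a hyperplane arrangement. By Proposition 7, the coefficient of $x^u$ in $\log Z^\Theta$ can change only across $u^\perp$. So it is constant on each of the two open half-spaces.

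For $\Theta=d$, the only stable pair has $F=0$. The coefficient is therefore zero when $\Theta(u)>0$. Call its value on the other side $a(u)$. Applying this to $\Theta\mp\epsilon d$ gives the two formulas. Proposition 7 then gives $a_\Theta(u)=a(u)$. ∎

Off the walls there are no null objects, so $Z^\Theta=Z_\Theta^-$.

## 5. Proofs of Theorems 1 and 2

By Corollary 8, we may compute $a(u)$ on any convenient wall. Fix an ample class $\omega$ on $X$. For $u=(\beta,n)$ with $n>0$, take
$$\Theta=c\chi-\omega\cdot\mathrm{ch}_3,\qquad c=\omega\cdot\beta/n.\tag{8}$$

By [VdB, §3.1], $\mathcal A$ is the tilt of the category of sheaves supported on fibres at the torsion pair (globally generated sheaves, sheaves with $H^0=0$). Nonzero quotients of the former have $\chi>0$. Subsheaves of the latter have $\chi\le0$. So this is the tilt at slope $\chi/\deg=0$.

In other words, $\mathcal A$ consists of the objects with phases in $(\frac12,\frac32]$ for the stability condition with central charge $-\chi+i\,\omega\cdot\mathrm{ch}_3$. The category $\mathcal S_\Theta$ consists of the semistable objects of a single phase. These are:

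* semistable sheaves of slope $1/c$, if $c>0$;
* shifts by $1$ of semistable sheaves of slope $1/c$, if $c<0$;
* zero-dimensional sheaves, if $c=0$.

### Proof of Theorem 1(b)

The formula for $\log Z^\Theta$ is Corollary 8. By (5), $a(u)$ has degree at most one in $m$. If $\chi(u)=0$, then $V=V_L=0$, so $a(u)=0$.

Take $c=0$. Then $P^+_{(0,n)}=\mathrm{Hilb}^nX$, and $\log Z^+_\Theta$ involves only classes with $\beta=0$ or $\omega\cdot\beta>0$. Hence
$$\exp\sum_na(0,n)q^n=\sum_nq^n\int_{[\mathrm{Hilb}^nX]^{\rm vir}}e(V_Le^m).\tag{9}$$

Here $\tau=0$, and the terms involving $m$ vanish for degree reasons. Also $c_1(V_L)-c_1(V)=\pi_*(c_1(f^*L)\,\mathrm{ch}_4\mathbb G)$. So $a(0,n)$ is linear in $L$, by (5).

Let $x_1,\dots,x_4$ be the Chern roots of $X$. Since they sum to zero, $(x_1+x_2)(x_1+x_3)(x_1+x_4)=c_3(X)$. Proposition 6(c) then gives $a(0,1)=-\kappa$, where $\kappa=\int_Xc_1(f^*L)c_3(X)$.

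Park [Pa, Cor. 0.3] proves that the right side of (9) equals $M(-q)^\kappa$ for some choice of orientations, provided $f^*L$ has a smooth connected divisor. By Bertini, this applies to all positive powers $L^j$ of a very ample $L$.

Since $\mathrm{Hilb}^nX$ is connected, our $q^n$ coefficient agrees with his up to sign for each $j$. Both are polynomials in $j$, so they agree up to a single sign. If $\kappa=0$, both vanish for $n>0$. Otherwise both have leading term $(-j\kappa)^n/n!$, so the sign is $+1$. Linearity in $L$ gives the general case. ∎

### Proof of Theorem 1(a)

Replace $q$ by $q/m$ in (b) and let $m\to\infty$. The series $Z^\Theta$ becomes the primary series. In its logarithm, only the coefficients of $m$ in the $a(\beta,1)$ survive.

Since $a(\beta,0)=0$ for all $\beta$, the quantity $a(\beta,1)$ is the coefficient of $qt^\beta$ in $Z^+_\Theta$, with $\Theta$ as in (8). Its coefficient of $m$ is the integral of $\tau$ over $[P^+_{(\beta,1)}]^{\rm vir}$. This space parametrizes $F\in\mathcal S_\Theta$ together with a basis of the line $V(F)$. There are three cases.

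* If $\beta$ is effective, the space is $M_\beta$. Over an affine base its tangent complex is $\mathbb T^{[0,2]}\oplus\mathcal O[-3]$, where the truncation $\mathbb T^{[0,2]}$ is the usual obstruction theory. By 3 of §2.1 the virtual classes agree, and we obtain $n_\beta(\gamma)$.
* If $-\beta$ is effective, then $\mathbb D$ identifies the space with $M_{-\beta}$. It preserves the orientation by Proposition 6(a), and it changes the sign of $\mathrm{ch}_3$. We obtain $-n_{-\beta}(\gamma)$.
* If $\beta=0$, then $\tau=0$.

For all other $\beta$ the space is empty. ∎

### Proof of Theorem 2

In the nodal case, the stable one-dimensional sheaves on fibres are the line bundles on the fibres of $E\to C$ [CT]. So for $\beta\ne0$ we have $a(u)=0$ unless $u=r(\pm\ell,k)$ with $r,k\ge1$.

The simple objects of $\mathcal S_\Theta$ are then $S_y=\mathcal O_{f^{-1}(y)}(k-1)$ for the sign $+$, and $S_y=\mathcal O_{f^{-1}(y)}(-k-1)[1]$ for the sign $-$. They form a family over $y\in C$, with $\mathrm{Ext}^1(S_y,S_y)=T_yC$ and $\mathrm{Ext}^2(S_y,S_y)=0$.

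By induction on length, this family identifies $\mathcal S_\Theta$ with the category of torsion sheaves on $C$, and $\mathrm{Ext}^2$ vanishes on $\mathcal S_\Theta$. Let $\mathcal W$ be the bundle on $C$ with fibres $W(S_y)$. Then $J(u)$ is the smooth connected scheme $\mathrm{Quot}_C(\mathcal W^\vee,r)$, and $d(u)=r\,\mathrm{rk}\,\mathcal W$.

Evaluate the orientation at $r$ distinct points, using (1) and Proposition 6(b). This gives $[J(u)]^{\rm vir}=(-1)^{r(k+1)}[J(u)]$.

Let $\zeta$ be the class of the divisor $y+C^{(r-1)}\subset C^{(r)}$, and also its pullback to $J(u)$. By Riemann–Roch,
$$\tau=\pm(\gamma\cdot E)\zeta,\qquad c_1(V_L)-c_1(V)=k\deg(L|_C)\,\zeta.$$

We claim that
$$\int_{J(u)}e(W/\mathcal Ow)\,\zeta=\mathrm{rk}\,\mathcal W\int_{C^{(r)}}e(\mathcal O^{[r]}/\mathcal O)\,\zeta.\tag{10}$$
To see this, deform $\mathcal W$ to a sum of line bundles and localize for the torus that scales them. The fixed loci are the products $\prod_iC^{(r_i)}$. On such a product, the fixed part of $W/\mathcal Ow$ is $(\bigoplus_i\mathcal O^{[r_i]})/\mathcal O$.

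If two of the $r_i$ are nonzero, this bundle has a nowhere vanishing section, so the contribution is zero. If only one is nonzero, the moving part of $W$ equals the normal bundle, and the two cancel. This proves (10).

On $y+C^{(r-1)}$, the bundle $\mathcal O^{[r]}/\mathcal O$ is $\mathcal O(-y)^{[r-1]}$. The classical formula $\int_{C^{(i)}}e(H^{[i]})=\binom{\deg H}{i}$ shows that the last integral in (10) is $(-1)^{r-1}$. So (5) gives
$$a\big(r(\pm\ell,k)\big)=-(-1)^{rk}\,\frac kr\,\big(\deg L|_C\pm rm\,(\gamma\cdot E)\big).$$
Summing over $r$ in Theorem 1(b) proves the theorem. ∎

## 6. Proof of Theorem 3

We first use the insertion $[Ve^m]$. Since $[V^\vee e^m]=(-1)^n[Ve^{-m}]$, we substitute $(q,m)\mapsto(-q,-m)$ at the end.

Let $\hat A$ be the multiplicative class attached to the even function $w/[w]$. In cohomology $\hat A=1$. Replace $\Xi$ by
$$e(T_{\rm fl})\,[Ve^m]\,\hat A(V)\,\hat A(R\mathrm{End}\,\mathbb F)^{-1/2}.$$
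By the remark after Lemma 5, a fixed pair contributes $\pm[\chi(I,I)_0^{1/2}+Ve^m]$, as required.

**The recursion over one point.** For fixed $v$, consider an open and closed subset of $\mathsf B_v^T$, and keep only the $T$-localization contributions lying over it. In cohomology these satisfy (7), because that identity holds on $\mathsf B_v$.

In K-theory, multiply the integrand on $\mathbb M$ by the Todd class of the tangent bundle along the $\mathbb P^1$-fibres. The factors depending on $z$ become $(1-e^{\pm(z-c_1(\mathcal L))})^{-1}$ on the two ends. On the split locus they become
$$\big[V(\mathbb G)e^{m+z}-V(\mathbb G)e^z+R\mathrm{Hom}(\mathbb F',\mathbb G)e^z\big].$$
After $T$-localization, each contribution is a rational function of $e^z$. It is finite at $0$ and $\infty$, and its poles lie at points $e^z=e^w$ with $w$ a weight of $T$.

The sum of the contributions can also be computed by first pushing forward to $\mathsf B_v$. So it is a power series in $z$, $m$ and the parameters of $T$, with only nonzero weights of $T$ inverted. It therefore has no pole at any $z=w$, and so it is constant in $z$.

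Now subtract the value at $e^z=0$ from the value at $e^z=\infty$. The two ends give the factors $-1$ and $+1$. By (6), the split locus gives $[m\chi(u)]$. Thus in both theories (7) holds over each such subset, with
$$a_\Theta(u)=\frac{[m\chi(u)]}{d(u)}\int_{[J(u)]^{\rm vir}}e(W/\mathcal Ow)\,\hat A(R\mathrm{End}\,\mathbb G)^{-1/2}.$$
Taking the subset to be all of $\mathsf B_v^T$ shows that Proposition 7 and Corollary 8 hold in K-theory.

Now let $\Theta$ be as in (a). The set $\mathsf B_v^T$ is finite, and its points are the sums $I_0\oplus S^{\oplus r}$. Since $T$ is connected, every simple factor of a fixed object of $\mathcal S_\Theta$ is $S$.

So the terms with a given $I_0$ satisfy (7) by themselves, with the same coefficients $a_\Theta(r[S])$. Step 5 of Proposition 7 applies to them unchanged. It shows that the two series for $I_0$ differ by the factor $\exp\sum_ra(r[S])x^{r[S]}$.

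**The coefficients.** If $k=0$ they vanish. If $k\ge1$, Corollary 8 lets us use the wall (8). This covers the walls on the side of the flop as well.

The description of $J(u)$ in §5 applies with $C=\mathbb A^1$. For the family $\mathbb G$ corresponding to a family $\mathcal N$ of torsion sheaves on $C$, Serre duality gives
$$\hat A(R\mathrm{End}_X\mathbb G)^{-1/2}=\hat A(R\mathrm{End}_C\,\mathcal N)^{-1}.$$
The proof of (10) works with this class in place of $\zeta$.

The only fixed point of $C^{(r)}$ has tangent weights $-\lambda_3,\dots,-r\lambda_3$. At this point $\mathcal O^{[r]}/\mathcal O$ has weights $\lambda_3,\dots,(r-1)\lambda_3$, and $\hat A(R\mathrm{End}_C\,\mathcal N)^{-1}=r\lambda_3/[r\lambda_3]$. So the integral over $C^{(r)}$ is $(-1)^r/[r\lambda_3]$. Including the orientation sign $(-1)^{r(k+1)}$, we get
$$a(r[S])=\frac{(-1)^{rk}}r\,\frac{[rkm]}{[r\lambda_3]}.$$

The substitution $(q,m)\mapsto(-q,-m)$ now proves (a). In the Pandharipande–Thomas chamber, $\Theta(u)<0$ exactly when $u$ has positive degree. So Corollary 8 gives (b).

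**Degree zero.** For (c) it remains to compute (9). By localization and (1), it is the product of the series for the two charts $\mathbb C^4\subset X$.

By [CZZ, KR], the series for $\mathbb C^4$ equals $M(-q)^{m\int c_3^T}$ for some choice of orientations. So it holds for our orientation up to a sign in each coefficient.

Apply Corollary 8 to $X=Y=\mathbb C^4$. It shows that the logarithm of our series has degree at most one in $m$. By Proposition 6(c), its first term is $-qm\int c_3^T\neq0$. So both series have the same nonzero coefficient of $q^nm^n$, and all the signs are $+1$. The substitution $(q,m)\mapsto(-q,-m)$ gives (c). ∎
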